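# The slowest graphs for probabilistic zero forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest expected propagation time of probabilistic zero forcing on a connected $n$-vertex graph of minimum degree at least $d$. It equals $(\lfloor k/2\rfloor+1)\log_2\log_2 d+O(k)$, where $k=\lfloor n/(d+1)\rfloor$. The same formula holds for $d$-regular graphs, which closes a gap left by Hu and Sun. The proof transfers to arbitrary graphs the doubly exponential growth that English, MacRury and Prałat established in random graphs. We also settle two problems of Narayanan and Sun: every connected graph has expected propagation time at most $n/2+O(1)$ and throttling number $O(\sqrt n)$.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph on $n\ge2$ vertices. In *probabilistic zero forcing*, introduced by Kang and Yi [KY], each vertex is blue or white. Given the blue set $B$, put $b(u)=|N[u]\cap B|$. In each round, every blue vertex $u$ forces each of its white neighbours to become blue with probability $b(u)/\deg u$. All these trials are independent.

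Write $\operatorname{ept}(G,S)$ for the expected number of rounds until all vertices are blue, starting from the blue set $S$. The *expected propagation time* and the *throttling number* are
$$\operatorname{ept}(G)=\min_{v\in V}\operatorname{ept}(G,v),\qquad \operatorname{th}(G)=\min_{\emptyset\ne S\subseteq V}\bigl(|S|+\operatorname{ept}(G,S)\bigr).$$
All implied constants in this paper are absolute.

### Previous results

**Regular graphs.** Narayanan and Sun [NS] asked for estimates of $\operatorname{ept}(G)$ for $d$-regular graphs. Hu and Sun [HS] proved the upper bound $O(\frac nd\log d)$ and constructed examples needing $\Omega(\frac nd\log\log d)$ rounds. Their bounds for grids and hypercubes were improved in [BMP], but to my knowledge this gap has remained open.

**Random graphs.** English, MacRury and Prałat [EMP] showed that the process on a dense binomial random graph takes $(1+o(1))\log_2\log_2n$ rounds with high probability.

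**General graphs.** Improving on [GH] and [C+], Narayanan and Sun proved
$$\log_2\log_2(2n)\le \operatorname{ept}(G)\le n/2+O(\log n).\tag{1}$$
For $n\ge3$, the path has $\operatorname{ept}(P_n)=n/2+2/3$ if $n$ is even and $n/2+1/2$ if $n$ is odd [GH]. The first open problem in [NS] is whether $\operatorname{ept}(G)\le n/2+O(1)$ always holds.

**Throttling.** The bounds on the maximum throttling number recorded in [NS] are $\Omega(\sqrt n)$ and $O(\sqrt n\log^2n)$; the radius estimates of that paper save one logarithm. Its second open problem asks for a proof that the maximum over trees is $\Theta(\sqrt n)$.

### New results

**Theorem A.** *Let $n>d\ge3$, and put $k=\lfloor n/(d+1)\rfloor$ and $L=\log_2\log_2d$. Over all connected $n$-vertex graphs of minimum degree at least $d$,*
$$\max_G\operatorname{ept}(G)=\bigl(\lfloor k/2\rfloor+1\bigr)L+O(k),\qquad \max_G\max_{v}\operatorname{ept}(G,v)=kL+O(k).$$
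*If $nd$ is even, both formulas also hold over connected $d$-regular graphs.*

Thus the order of magnitude in the Hu–Sun problem is $\frac nd\log\log d$. When $d\to\infty$ and $n/d\to\infty$, the maximum is asymptotic to $\frac n{2d}\log_2\log_2d$.

The cases $k=1$ and $k=2$, together with the lower bound in (1), give an exact Dirac-type threshold.

**Corollary.** *If $G$ has minimum degree at least $(n-1)/2$, then $\operatorname{ept}(G,v)=\log_2\log_2n+O(1)$ for every $v$. For every even $n\ge8$, some connected $(n/2-1)$-regular graph has $\operatorname{ept}(G)=2\log_2\log_2n+O(1)$.*

**Theorem B.** *Every connected $n$-vertex graph with maximum degree $\Delta$ satisfies*
$$\operatorname{ept}(G)\le \frac{n-\Delta}{2}+O(\log(\Delta+1)).$$
*In particular, $\operatorname{ept}(G)\le n/2+O(1)$.*

One cannot replace this last bound by $\operatorname{ept}(P_n)$: we show that the path is not a maximiser for any odd $n\ge5$.

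**Theorem C.** *Every connected $n$-vertex graph satisfies $\operatorname{th}(G)=O(\sqrt n)$. The maximum is $\Theta(\sqrt n)$, both over trees and over all connected graphs.*

### The method

The key idea of [EMP], in Phase 4 of their upper bound, is that $y$ newly blue vertices of $G(n,p)$ span about $y^2p$ edges. They therefore force about $y^2p$ further vertices, so the size of the blue set squares in each round.

That argument uses edges of the random graph that have not yet been exposed. A fixed graph has no such edges, so we use the randomness of the process instead. Inside a suitable dense subgraph, the next blue set contains an independent random sample, and this sample spans enough edges for the squaring to continue (Lemma 2). We then show that the squaring phase has to be paid for only once per $d+1$ vertices (Lemma 4).

## 2. Costs

Let $B_t$ be the blue set after $t$ rounds. Let $\Gamma_r(x)$ be the set of vertices at distance at most $r$ from $x$. Define the *pressure* on a vertex $y$, blue or white, by
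$$\pi(y)=\sum_{u\in N(y)\cap B}\frac{b(u)}{\deg u}.$$
Pressure is nondecreasing in $B$. Given $B_t=B$, the events $\{y\in B_{t+1}\}$ are independent, and
$$\mathbb P(y\in B_{t+1})\ge1-e^{-\pi(y)}\ge\tfrac12\min\{\pi(y),1\}.\tag{2}$$
Consequently, if $q\le1/2$ and $\pi\ge2q$ on a set $U$, we can couple $B_{t+1}$ to contain a *$q$-random subset* of $U$. This is a subset that includes each element independently with probability $q$.

If $X$ is a sum of independent indicators with mean $\mu>0$, then $\operatorname{Var}X\le\mu$. The Chebyshev and Paley–Zygmund inequalities give
$$\mathbb P(X<\mu/2)\le4/\mu,\tag{3}$$
$$\mathbb P(X\ge\mu/2)\ge1/12\quad\text{if }\mu\ge1/2.\tag{4}$$

As in [NS], we control waiting times through exponential moments. Fix $\lambda=1/100$. A *property* will always mean a property of the blue set that is preserved when the set grows. Let $\tau_{\mathcal Q}$ be the first time the property $\mathcal Q$ holds. We say that passing from $\mathcal P$ to $\mathcal Q$ *costs at most $c$* if
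$$\mathbb E\,e^{\lambda\tau_{\mathcal Q}}\le e^{\lambda c}$$
for every initial set satisfying $\mathcal P$. By Jensen's inequality this implies $\mathbb E\tau_{\mathcal Q}\le c$. We use three rules.

**(R1)** *Costs of successive passages add.*

This follows from the strong Markov property, and we use it without comment.

**(R2)** *Suppose that from every set satisfying $\mathcal P$, one round achieves $\mathcal Q$ with probability at least $1-f$, where $f\le11/12$. Then the passage costs at most $1+O(f)$.*

Since $\mathcal P$ persists, $\tau_{\mathcal Q}$ is dominated by a geometric variable. Hence
$$\mathbb E e^{\lambda\tau_{\mathcal Q}}\le \frac{e^\lambda(1-f)}{1-fe^\lambda}=e^{\lambda(1+O(f))}.$$

**(R3)** *Suppose each of $\mathcal Q_1,\dots,\mathcal Q_m$ costs at most $c$ from $\mathcal P$, and let $0<r\le m$. Then the property "fewer than $r$ of the $\mathcal Q_i$ fail" costs at most $c+\lambda^{-1}\ln(m/r)$.*

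If $\tau$ is the hitting time of this property, at least $r$ indices satisfy $\tau_{\mathcal Q_i}\ge\tau$. Hence $e^{\lambda\tau}\le r^{-1}\sum_ie^{\lambda\tau_{\mathcal Q_i}}$, which proves the rule. In particular, achieving at least half of the $\mathcal Q_i$ costs at most $c+O(1)$, and achieving all of them costs at most $c+O(\log m)$.

Call $u$ **strong** if it is blue and $b(u)\ge\frac12\deg u$. The following lemma is a version of the star estimates in [GH, NS].

**Lemma 1.**

(a) *For $1\le a\le a'$, passing from "$u$ is blue and $b(u)\ge a$" to "$b(u)\ge\min\{a',\frac12\deg u\}$" costs $O(1+\log(a'/a))$. In particular, making a blue vertex $u$ strong costs $O(\log(\deg u+1))$.*

(b) *If $u$ is strong, making a specified neighbour blue costs $O(1)$.*

(c) *If $u$ is blue, making all of $\Gamma_3(u)$ blue costs $O(\log(\Delta+1))$, where $\Delta$ is the maximum degree.*

*Proof.* If $u$ is blue but not strong, the number of vertices it forces is binomial with mean at least $b(u)/2\ge1/2$. By (4), $b(u)$ grows by a factor of at least $5/4$ with probability at least $1/12$. Applying (R2) to the successive thresholds $\min\{a(5/4)^j,\frac12\deg u\}$ proves (a).

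Part (b) is immediate from (R2). Part (c) follows from (a), (b) and (R3), since $|\Gamma_3(u)|\le(\Delta+1)^3$. ∎

## 3. Three local lemmas

In this section $G$ has minimum degree at least $d\ge3$, $L=\log_2\log_2d$, and $K\ge2$ is an integer.

**Lemma 2 (squaring).** *If $|\Gamma_3(u)|\le Kd$, then passing from "$u$ is blue" to "$u$ is strong" costs at most $L+O(\log K)$.*

*Proof.* Put
$$D=Kd,\qquad m=\frac d{2K},\qquad \rho=\frac mD=\frac1{2K^2},$$
$$s_j=\frac{64}{\rho}\,2^{2^j}\quad(j\ge1),\qquad a=\frac{8s_1}{\rho^2}.$$
All vertices of $\Gamma_2(u)$ have degree at most $D$, and $a=K^{O(1)}$. If $d<2a$, then $\deg u\le K^{O(1)}$ and Lemma 1(a) suffices. So assume $d\ge2a$, which implies $m>2s_1$.

Let $A=N(u)$. At least $d^2/2=mD$ edges meet $A$. They all lie within $\Gamma_2(u)$, which has at most $D$ vertices. In the graph formed by these edges, repeatedly delete vertices of degree less than $m$. Fewer than $mD$ edges are deleted, so a nonempty graph $H$ of minimum degree at least $m$ remains.

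Every vertex of $H$ outside $A$ has at least $m$ neighbours in $V(H)\cap A$. Whether or not such a vertex exists, it follows that $|V(H)\cap A|\ge m$.

Define the property
$$\mathcal P(s):\quad\text{all but at most $m/2$ vertices of $H$ have pressure at least }2s/m.$$

*Step 1: reaching $\mathcal P(s_1)$.* By Lemma 1(a), achieving $b(u)\ge a$ costs $O(\log K)$. Every vertex of $A$ then has pressure at least $a/D\ge2s_1/m$. Also, the next blue set contains an $a/(2D)$-random subset of $A$.

A vertex $y\in V(H)\setminus A$ has at least $a\rho/2$ neighbours in this subset in expectation. By (3), it has at least $a\rho/4$ of them, except with probability at most $8/(a\rho)$. In that case its new pressure is at least $a\rho/(4D)=2s_1/m$.

By Markov's inequality, $\mathcal P(s_1)$ fails after this round with probability at most
$$\frac{D}{m/2}\cdot\frac8{a\rho}=\frac2{s_1}.$$
By (R2), the further cost is $O(1)$.

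*Step 2: one squaring.* Suppose $\mathcal P(s)$ holds, with $s\le m/2$. We claim that
$$\mathbb P\bigl(\mathcal P(\rho s^2/64)\text{ fails after one round}\bigr)\le\frac{80}{\rho s}.\tag{5}$$

Let $U$ be the set of vertices of $H$ with pressure at least $2s/m$. The next blue set contains an $(s/m)$-random subset $R$ of $U$. For $y\in V(H)$, put $X_y=|N_H(y)\cap R|$ and $\mu_y=\mathbb EX_y$. Since $|N_H(y)\cap U|\ge m/2$, we have $\mu_y\ge s/2$.

Call $w\in V(H)$ *poor* if $X_w<\mu_w/2$. By (3), this has probability at most $8/s$. It is also independent of the event $w\in R$. So the expected number of poor vertices in $N_H(y)\cap R$ is at most $8\mu_y/s$. By Markov's inequality, that number exceeds $\mu_y/4$ with probability at most $32/s$.

Thus, except with probability at most $40/s$, the vertex $y$ is not poor and $N_H(y)\cap R$ contains at most $\mu_y/4$ poor vertices. Then $y$ has at least $\mu_y/4\ge s/8$ neighbours $w\in R$ that are not poor. After the round, each such $w$ is blue and has $b(w)\ge s/4$. So the new pressure on $y$ is at least
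$$\frac s8\cdot\frac{s}{4D}=\frac2m\cdot\frac{\rho s^2}{64}.$$
The expected number of $y\in V(H)$ for which this fails is at most $40D/s$. Markov's inequality gives (5).

*Step 3: iteration.* We have $\rho s_j^2/64=s_{j+1}$. For $s=s_j$, the bound in (5) is $\frac54\,2^{-2^j}\le\frac5{16}$, and these bounds are summable.

Let $J$ be the least index with $s_J\ge m/2$. Then $J\le L+1$. By (R2), passing from $\mathcal P(s_1)$ to $\mathcal P(m/2)$ costs at most
$$\sum_{j=1}^{J-1}\bigl(1+O(2^{-2^j})\bigr)\le L+O(1).$$

*Step 4: finishing.* Under $\mathcal P(m/2)$, at least $m/2$ vertices of $A$ have pressure at least $1$. By (2), (4) and (R2), achieving $b(u)\ge m/8$ costs $O(1)$. Lemma 1(a) then makes $u$ strong at cost $O(\log(8D/m))=O(\log K)$. ∎

The next two lemmas describe situations in which strength spreads without a new squaring phase. Write $x\Rightarrow y$ for the passage from "$x$ is strong" to "$y$ is strong".

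**Lemma 3.** *Suppose all vertices of $N[y]$ have degree at most $Kd$, and let $M\ge1$.*

(a) *Passing from "$y$ has at least $d/M$ blue neighbours" to "$y$ is strong" costs $O(\log(KM))$.*

(b) *If $|N(x)\cap N(y)|\ge d/M$, then $x\Rightarrow y$ costs $O(\log(KM))$.*

*Proof.* (a) Let $W$ be the initial set of blue neighbours of $y$. By Lemma 1(a) and (R3), at cost $O(\log(KM))$ at least half of the vertices $w\in W$ satisfy $b(w)\ge\min\{KM,\frac12\deg w\}$.

There are at least $\max\{1,d/(2M)\}$ such vertices, and each contributes at least $\min\{M/d,1/2\}$ to $\pi(y)$. Hence $\pi(y)\ge1/2$, and making $y$ blue costs a further $O(1)$. Now $b(y)\ge\max\{1,d/M\}$ and $\deg y\le Kd$, so Lemma 1(a) finishes the proof.

(b) By Lemma 1(b) and (R3), making half of the common neighbours blue costs $O(1)$. Apply (a) with $2M$ in place of $M$. ∎

**Lemma 4.** *If $|\Gamma_4(x)|\le Kd$, there is a set $F(x)\subseteq\Gamma_2(x)$ with $|F(x)|\ge d+1$ such that both $x\Rightarrow y$ and $y\Rightarrow x$ cost $O(\log K)$ for every $y\in F(x)$.*

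*Proof.* All vertices of $\Gamma_3(x)$ have degree at most $Kd$, so Lemma 3 applies to every $y\in\Gamma_2(x)$. Put $M=8K^2$. If $d<4MK^2$, these degrees are at most $K^{O(1)}$, and $F(x)=N[x]$ works by Lemma 1. So assume $d\ge4MK^2$.

Choose a maximal set $Z\subseteq\Gamma_2(x)$ in which any two distinct vertices have fewer than $d/(2K)$ common neighbours. Then $|Z|<2K$. Otherwise, the neighbourhoods of $2K$ of its members would cover at least
$$2Kd-\binom{2K}2\frac d{2K}>Kd$$
vertices of $\Gamma_3(x)$.

By maximality, $\Gamma_2(x)$ can be partitioned into *cells* $V_z$ $(z\in Z)$, with $z\in V_z$, such that every vertex of $V_z$ has at least $d/(2K)$ common neighbours with $z$. By Lemma 3(b), strength passes between any two vertices of $V_z$, via $z$, at cost $O(\log K)$.

Call two distinct cells *linked* if at least $d/M$ edges join them.

*Claim. If $V_z$ and $V_{z'}$ are linked, then $z\Rightarrow z'$ costs $O(\log K)$.*

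Fix $h=\lceil d/M\rceil\le d$ edges between the two cells. For each of them, making its end in $V_z$ strong and then its other end blue costs $O(\log K)$. By (R3), at cost $O(\log K)$ at least $h/2$ of these edges have both ends blue.

In such a state, let $e(w)$ be the number of these blue edges at a vertex $w\in V_{z'}$. If $e(w)>0$, then $w$ is blue and $b(w)\ge e(w)$. For $y\in N(z')$ put
$$\varphi(y)=\frac1{Kd}\sum_{w\in N(y)\cap V_{z'}}e(w).$$
Then $\varphi(y)\le\min\{\pi(y),1\}$, and
$$\sum_{y\in N(z')}\varphi(y)\ge\frac1{Kd}\cdot\frac h2\cdot\frac d{2K}\ge\frac d{4MK^2}.$$
By (2), the expected number of blue neighbours of $z'$ after one more round is at least $d/(8MK^2)\ge1/2$. By (4) and (R2), giving $z'$ at least $d/(16MK^2)$ blue neighbours costs $O(1)$. Lemma 3(a) now proves the claim.

Let $U_1$ be the union of the cell of $x$ and all cells linked to it. Let $U_2$ be the union of $U_1$ and all cells linked to a cell in $U_1$. Linkage is symmetric, so strength passes in both directions between $x$ and any vertex of $U_2$ at cost $O(\log K)$.

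At most $2K\cdot d/M\le d/8$ neighbours of $x$ lie outside $U_1$. At most $(2K)^2d/M=d/2$ edges join $U_1$ to $\Gamma_2(x)\setminus U_2$. Hence some $w\in N(x)\cap U_1$ meets none of those edges. Since $N[w]\subseteq\Gamma_2(x)$, we get $N[w]\subseteq U_2$. Take $F(x)=N[w]$. ∎

## 4. Proof of Theorem A

### Upper bounds

For each vertex $x$, take $F(x)$ from Lemma 4 with $K=\lceil|\Gamma_4(x)|/d\rceil$. Choose a maximal set of *centres* $c$ whose sets $F(c)$ are pairwise disjoint. There are at most $k$ centres.

Assign each vertex $x$ to a centre $c$ with $F(x)\cap F(c)\neq\emptyset$, assigning each centre to itself. This partitions $V$ into *clusters*. Put $K_c=\lceil|\Gamma_8(c)|/d\rceil$.

If $x$ lies in the cluster of $c$, then $\operatorname{dist}(x,c)\le4$, so $\Gamma_4(x)\subseteq\Gamma_8(c)$. We obtain two estimates:

- Both $x\Rightarrow c$ and $c\Rightarrow x$ cost $O(\log K_c)$, by passing through a vertex of $F(x)\cap F(c)$.
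- Passing from "$x$ is blue" to "$c$ is strong" costs at most $L+O(\log K_c)$, by Lemma 2 and the previous estimate.

Form a graph $G^*$ on the centres, joining two centres when an edge of $G$ joins their clusters. This graph is connected. If $cc'$ is an edge of $G^*$, the two estimates and Lemma 1(b) show that $c\Rightarrow c'$ costs at most
$$L+O(\log K_c+\log K_{c'}).$$

Let $c_0,\dots,c_j$ be a shortest path in $G^*$. Distances between centres in $G$ are at least their distances in $G^*$. So each vertex of $G$ lies in at most $17$ of the balls $\Gamma_8(c_i)$. Since $n<(k+1)(d+1)\le4kd$,
$$\sum_i\log K_{c_i}\le\sum_iK_{c_i}\le\frac{17n}d+k=O(k).$$

Start the process at a vertex $v$ whose centre has eccentricity $\ell$ in $G^*$. By the estimates above, making any specified vertex strong costs at most $(\ell+1)L+O(k)$. Apply (R3) with $r=d/2$. At an additional cost of $O(\log(2n/d))=O(k)$, fewer than $d/2$ vertices fail to be strong.

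At that point there are fewer than $d/2$ white vertices, and each has more than $d/2$ strong neighbours. The next round leaves a white vertex with probability at most $(d/2)2^{-d/2}<11/12$. By (R2), finishing costs $O(1)$. Therefore
$$\operatorname{ept}(G,v)\le(\ell+1)L+O(k).$$
We always have $\ell\le k-1$. Choosing $v$ to be a central vertex of a spanning tree of $G^*$ gives $\ell\le\lfloor k/2\rfloor$. This proves both upper bounds.

### Lower bounds

We use a variant of the ring of cliques in [HS], with a sharper analysis. Let $Q_1,\dots,Q_{k-1}$ be copies of $K_{d+1}$. The last block $Q_k$ has $n'=n-(k-1)(d+1)\ge d+1$ vertices. If $nd$ is even, then $n'd$ is even, and we take $Q_k$ to be a Hamiltonian $d$-regular circulant graph. Otherwise we take $Q_k=K_{n'}$.

In each $Q_i$ choose disjoint edges $x_ix_i'$ and $y_iy_i'$. For each $i<k$, replace the edges $y_iy_i'$ and $x_{i+1}x_{i+1}'$ by $y_ix_{i+1}$ and $y_i'x_{i+1}'$. This preserves all degrees, and each block stays connected. So the resulting graph is connected and has minimum degree at least $d$. It is $d$-regular if $nd$ is even.

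Fix a starting vertex, and consider the blocks from its own block to one end of the chain. For such a block $Q$, let $\alpha$ be the first time $Q$ contains a blue vertex. Let $\beta$ be the first time the next block contains a blue vertex. If $Q$ is the final block, let $\beta$ instead be the first time all of $Q$ is blue. We claim that
$$\mathbb E(\beta-\alpha)\ge L-O(1).\tag{6}$$

Put $z_t=|B_{\alpha+t}\cap Q|+2$. At most four vertices of $Q$ have a neighbour outside $Q$, and each of them has just one. In particular, $z_0\le6$.

If $Q$ has $j\ge1$ blue vertices, each of them has $b(u)\le j+1$, and so forces at most $j+1$ vertices in expectation. At most four vertices of $Q$ are forced from outside. Hence
$$\mathbb E(z_{t+1}\mid B_{\alpha+t})\le j+j(j+1)+4+2\le(j+2)^2=z_t^2.$$
By Jensen's inequality and induction, $\mathbb E\log_2z_t\le3\cdot2^t$. Markov's inequality gives
$$\mathbb P(z_t\ge\sqrt d)\le6\cdot2^{t-L}.$$

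While $z_t<\sqrt d$, the block $Q$ is not entirely blue, and it forces a vertex of the next block with probability at most $2/\sqrt d$ per round. The next block can first be entered only from $Q$. As $z_t$ is nondecreasing,
$$\mathbb P(\beta-\alpha\le t)\le6\cdot2^{t-L}+2t/\sqrt d.$$
The sum of the right-hand side over the integers $0\le t\le L$ is $O(1)$. The tail-sum formula for the expectation now gives (6).

The times $\beta-\alpha$ of successive blocks sum to at most the propagation time. From any starting vertex, one of the two directions contains at least $\lfloor k/2\rfloor+1$ blocks, counting the starting block. From a vertex of $Q_1$, one direction contains all $k$ blocks. Summing (6) proves both lower bounds. ∎

## 5. Proof of Theorem B

We follow the strategy of [NS]: start at a balanced separator, and show that the larger side gains two vertices per round until it has caught up with the smaller side. There are two new ingredients. We use balls as separators, and we discount the neighbourhood of one vertex of maximum degree. The discount pays for all the logarithmic losses.

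**Lemma 5.** *If a blue vertex $u$ has both a blue and a white neighbour, then the number $X_u$ of vertices it forces in one round satisfies $\mathbb Ee^{-\lambda X_u}\le e^{-\lambda}$.*

*Proof.* Suppose $u$ has $j\ge1$ blue and $w\ge1$ white neighbours. Then $X_u$ is binomial with $w$ trials and success probability $(j+1)/(j+w)\ge2/(w+1)$. If $w=1$, then $X_u=1$. Otherwise $\mathbb EX_u\ge4/3$, so
$$\mathbb Ee^{-\lambda X_u}\le\exp\bigl(-\tfrac43(1-e^{-\lambda})\bigr)\le e^{-\lambda}.\qquad∎$$

**The starting vertex.** Put $\Lambda=\log(\Delta+1)$ and fix a vertex $z$ of degree $\Delta$. Give weight $1/(\Delta+1)$ to each vertex of $N[z]$, and weight $1$ to every other vertex. Write $\omega(S)$ for the weight of a set $S$. The total weight is $\nu=n-\Delta$.

Let $f(x)$ be the largest weight of a component of $G-\Gamma_2(x)$, or $0$ if there is no component. Start the process at a vertex $v$ minimising $f$. The blue set is always connected, so in this section we consider only connected blue sets. This restriction does not affect the rules of Section 2.

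By Lemma 1(c), making $\Gamma_3(v)$ blue costs $O(\Lambda)$. Restart the clock at that time. From then on, every blue vertex has a blue neighbour.

Every component of $G-\Gamma_2(v)$ meets $\Gamma_3(v)$, so there are at most $(\Delta+1)^3$ components. By (R3), it suffices to show that making one such component $C$ entirely blue costs at most $\nu/2+O(\Lambda)$.

**A potential function.** Put
$$a=\nu-\omega(C),\qquad W_t=C\setminus B_t,\qquad \Phi_t=\min\Bigl\{\omega(W_t),\ \frac{\omega(W_t)+a}2\Bigr\}.$$
Then $\Phi_t$ is nonnegative and nonincreasing, and $\Phi_0\le\nu/2$.

Call a blue set $B$ *ordinary* if $B\cap\Gamma_2(z)=\emptyset$ or $N[z]\subseteq B$. In an ordinary state, every vertex that can be forced has weight $1$.

*Claim. If $B_t$ is ordinary and $W_t\ne\emptyset$, then*
$$\mathbb E\bigl(e^{\lambda\Phi_{t+1}}\mid B_t\bigr)\le e^{\lambda(\Phi_t-1)}.\tag{7}$$

Let $\partial$ be the set of vertices outside $W_t$ with a neighbour in $W_t$. It is nonempty because $G$ is connected. Since $W_t$ avoids $\Gamma_3(v)$, we have $\partial\subseteq C$. Thus every vertex of $\partial$ is blue, and all its white neighbours lie in $W_t$. Pick $u\in\partial$ and put $s=\omega(W_t)$.

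If $s\le a$, then $\Phi_t=s$ and $\Phi_{t+1}\le\Phi_t-X_u$. Lemma 5 gives (7).

Now suppose $s>a$. Since $C$ contains a blue vertex,
$$\omega(C)>s>\nu-\omega(C).$$
So $C$ is the heaviest component, and $f(v)=\omega(C)$. If $\partial\subseteq\Gamma_2(u)$, then each component of $G-\Gamma_2(u)$ is either contained in $W_t$ or disjoint from it. This would give
$$f(u)\le\max\{s,\nu-s\}<\omega(C)=f(v),$$
contrary to the choice of $v$.

Hence some $u'\in\partial$ has distance at least $3$ from $u$. The vertices $u$ and $u'$ force disjoint sets, and $\Phi_t=(s+a)/2$. Therefore
$$\Phi_{t+1}\le\Phi_t-\tfrac12(X_u+X_{u'}).$$
The Cauchy–Schwarz inequality and Lemma 5 give (7), which proves the claim.

**Conclusion.** Define three stopping times $\sigma_1\le\sigma_2\le\sigma_3$:

- $\sigma_1$ is the first time that $W_t=\emptyset$ or $B_t$ meets $\Gamma_2(z)$;
- $\sigma_2$ is the first time that $W_t=\emptyset$ or $N[z]\subseteq B_t$;
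- $\sigma_3$ is the first time that $W_t=\emptyset$.

By (7), $Y_t=e^{\lambda(t+\Phi_t)}$ is a nonnegative supermartingale on $[0,\sigma_1]$ and on $[\sigma_2,\sigma_3]$. The passage from $\sigma_1$ to $\sigma_2$ costs $O(\Lambda)$ by Lemma 1(c), because $N[z]\subseteq\Gamma_3(y)$ for every $y\in\Gamma_2(z)$. During that passage $\Phi_t$ does not increase. Optional stopping gives
$$\mathbb Ee^{\lambda\sigma_3}=\mathbb EY_{\sigma_3}\le\mathbb EY_{\sigma_2}\le e^{O(\Lambda)}\,\mathbb EY_{\sigma_1}\le e^{\lambda\nu/2+O(\Lambda)}.$$
This is the required bound on the cost. Finally, $O(\log(\Delta+1))-\Delta/2$ is bounded above by an absolute constant, so $\operatorname{ept}(G)\le n/2+O(1)$. ∎

The term $(n-\Delta)/2$ is best possible. For $\Delta\ge2$, a path on $n-\Delta+1$ vertices with $\Delta-1$ leaves attached to one end has radius at least $(n-\Delta)/2$.

**Proposition 6.** *For every odd $n\ge5$, some $n$-vertex tree $T$ has $\operatorname{ept}(T)>\operatorname{ept}(P_n)$.*

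*Proof.* Write $n=2m+1$, so that $\operatorname{ept}(P_n)=m+1$. Let $T$ be the path $v_1\cdots v_{2m}$ with a leaf attached to $v_m$.

Every starting vertex other than $v_m$ and $v_{m+1}$ has eccentricity at least $m+1$. The process can also stall at $v_m$ for any number of rounds with positive probability. So its expected time exceeds $m+1$.

For the process on a tree started at one vertex, consider a blue vertex with $j$ blue and $w$ white neighbours. Let $h_{j,w}$ be the expected time for it to force a specified white neighbour. Then $h_{j,1}=1$, and conditioning on the first round gives
$$h_{0,2}=1+\tfrac14h_{0,2}+\tfrac14,\qquad h_{1,2}=1+\tfrac19h_{1,2}+\tfrac29,$$
$$h_{0,3}=1+\tfrac8{27}h_{0,3}+\tfrac8{27}h_{1,2}+\tfrac2{27}.$$
Thus $h_{0,2}=5/3$, $h_{1,2}=11/8$ and $h_{0,3}=40/19$.

From $v_m$, the expected time to reach $v_{2m}$ is $40/19+(m-1)=m+21/19$. From $v_{m+1}$, the expected time to reach $v_1$ is $5/3+11/8+(m-2)=m+25/24$. Both exceed $m+1$. ∎

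## 6. Proof of Theorem C

For each vertex $x$, let $r(x)$ be the least $r$ with $|\Gamma_r(x)|\ge\sqrt n$, and put $A(x)=\Gamma_{r(x)}(x)$.

Let $y\in A(x)$, and let $P$ be a shortest path from $x$ to $y$. Apart from its last two vertices, all vertices of $P$ have their closed neighbourhoods inside $\Gamma_{r(x)-1}(x)$, which has fewer than $\sqrt n$ vertices. Since $P$ is a shortest path, each vertex of $G$ lies in at most three of these neighbourhoods. Hence
$$\sum_{u\in P}\log(\deg u+1)\le3\sqrt n+2\log n=O(\sqrt n).$$
By Lemma 1(a) and (b), if either end of $P$ is blue, making the other end blue costs $O(\sqrt n)$.

Choose a maximal set $S$ such that the sets $A(c)$, $c\in S$, are pairwise disjoint. Then $|S|\le\sqrt n$. Every $A(x)$ meets some $A(c)$ with $c\in S$. So, starting from $S$, making a specified vertex $x$ blue costs $O(\sqrt n)$. By (R3), making all vertices blue costs only $O(\log n)$ more. Thus $\operatorname{th}(G)=O(\sqrt n)$.

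On the path $P_n$, at most $|S|(2t+1)$ vertices are blue after $t$ rounds from any initial set $S$. Hence $\operatorname{th}(P_n)=\Omega(\sqrt n)$. ∎

## References

[BMP] N. C. Behague, T. Marbach and P. Prałat, *Tight bounds on probabilistic zero forcing on hypercubes and grids*, arXiv:2012.00216.

[C+] Y. Chan, E. Curl, J. Geneson, L. Hogben, K. Liu, I. Odegard and M. S. Ross, *Using Markov chains to determine expected propagation time for probabilistic zero forcing*, arXiv:1906.11083.

[EMP] S. English, C. MacRury and P. Prałat, *Probabilistic zero forcing on random graphs*, European J. Combin. 91 (2021), 103207; arXiv:1909.06568.

[GH] J. Geneson and L. Hogben, *Propagation time for probabilistic zero forcing*, arXiv:1812.10476.

[HS] D. Hu and A. Sun, *Probabilistic zero forcing on grid, regular, and hypercube graphs*, Bull. Inst. Combin. Appl. 96 (2022); arXiv:2010.12343.

[KY] C. X. Kang and E. Yi, *Probabilistic zero forcing in graphs*, Bull. Inst. Combin. Appl. 67 (2013), 9–16.

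[NS] S. Narayanan and A. Sun, *Bounds on expected propagation time of probabilistic zero forcing*, arXiv:1909.04482.
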